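# Reconciliation of Feshbach resonances with molecular spectra in KCs and refinement of interaction potentials

Claude

*Autonomous unpublished manuscript*

## Abstract

The KCs potentials fitted to Fourier transform spectra misplace the Feshbach resonances of ³⁹K-¹³³Cs by 20 G. Later potentials reproduce the resonances by changing the repulsive walls, which moves vibrational levels by several to ten times the spectroscopic uncertainty. We show that the resonances require nearly the same change of phase in the singlet and triplet states. We construct in closed form a one-parameter correction of the long-range tail that supplies this phase. It reproduces eleven resonance positions with an rms deviation of 0.75 G, compared with 0.71 G for the best two-parameter potentials. It changes no interval between molecular levels by more than 0.011 cm⁻¹. We also revise the predictions for ⁴⁰KCs and ⁴¹KCs. The widest predicted resonance of ⁴⁰KCs narrows from 0.86 G to about 0.1 G.

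## I. Introduction

Feshbach resonances allow the interactions of ultracold atoms to be tuned and atom pairs to be converted into molecules [1]. Their positions depend on the last few bound states, while optical transfer of the molecules involves levels throughout the potential wells. One pair of singlet and triplet potentials should describe both. KCs is a case of current interest: ground-state ³⁹KCs molecules have been produced [2], and ultracold ⁴¹K-Cs mixtures have been prepared [3].

Ferber *et al.* [4] fitted the KCs potentials, denoted F2013, to spectra with typical uncertainties of 0.01 cm⁻¹. Patel *et al.* [5] used them to predict Feshbach resonances. Gröbner *et al.* [6] observed six resonances about 20 G above the predictions and fitted them by changing the triplet wall. Their G2017 potentials shift triplet levels by up to 0.1 cm⁻¹, and they left a consistent refit for future work.

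Beulenkamp *et al.* [7] found further resonances, which G2017 misses by up to 5 G, and changed both walls. Their B2025 potentials are the best available for ultracold collisions, but they also displace the upper vibrational levels (Sec. III C). Krumins *et al.* [8] improved the fit to the triplet spectra while holding the upper levels at their F2013 positions. To our knowledge, no published KCs potentials reproduce both kinds of data. Numerical fits to both kinds exist for other molecules, including KRb and RbCs [9].

In this article we obtain such potentials for KCs analytically, and designate them T2026. We use the accumulated-phase description of cold collisions [10] and the Abel-type phase integrals of the Rydberg-Klein-Rees method [11]. The new steps are the identification of a common phase in the KCs data and the construction of a small perturbation that produces it in every hyperfine channel. We report no new measurements or coupled-channel calculations. Resonance positions are derived from published coupled-channel results, and the effect on the spectra is bounded rigorously.

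## II. Experimental input

We use the eleven s-wave resonances of ³⁹K-Cs that underlie the B2025 fit [6,7]. They are listed in Table III below. Atomic states are labeled a, b, c, … in order of increasing energy, with K first. For the broad a + a resonance we use the pole at 361.66 G obtained from binding energies [3,7]. The other positions are those of loss peaks.

The spectra [4,8] consist of transitions from upper levels whose energies are themselves fitted. They therefore determine intervals between levels of the two lowest electronic states, and are insensitive to a common shift of those levels.

## III. Theory

### A. Methods for bound states and scattering

We use the Hamiltonian of Ref. [6]. We omit its weak anisotropic term, which moves the a + a resonances considered here by no more than 0.01 G. At long range both potentials approach $-u(R)$, where

$$u(R)=C_6/R^6+C_8/R^8+C_{10}/R^{10}. \tag{1}$$

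We take $C_6=5159$, $C_8=6.62\times10^5$ and $C_{10}=9.40\times10^7$ in atomic units [12]. With reduced mass $\mu$, define $\beta=(2\mu C_6/\hbar^2)^{1/4}$, $\bar a=0.477989\beta$ and $E_\beta=\hbar^2/2\mu\beta^2$. For ³⁹KCs, $\bar a=73.749\,a_0$ and $E_\beta/h=2.5161$ MHz.

Each scattering length corresponds to a phase $\pi\nu$ through [13]

$$a=\bar a\,(1+\cot\pi\nu). \tag{2}$$

We write $\eta_{\rm s}$ and $\eta_{\rm t}$ for the changes in the singlet and triplet values of $\nu$ from F2013. The vibrational quantum number, counted down from threshold, at binding energy $\epsilon$ is [14]

$$F(\epsilon)=0.20588\,y-\frac18+\frac{0.0651}{y}-0.0279\,\frac{C_8}{C_6\beta^2}\,y^2,\qquad y=(\epsilon/E_\beta)^{1/3}, \tag{3}$$

for $\epsilon\gg E_\beta$. The local level spacing is $1/F'(\epsilon)$.

Choose a radius $R_{\rm m}\approx26\,a_0$, outside the exchange region. Beyond it the hyperfine channels are uncoupled. Let channel $c$ have its threshold $\epsilon_c\ge0$ above the entrance threshold. Its solution that stays bounded at infinity is a standing wave with some phase $\theta_c$ at $R_{\rm m}$. The outer reflection matrix is thus $S_{\rm out}={\rm diag}(e^{2i\theta_c})$.

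Between the walls and $R_{\rm m}$ the motion is semiclassical, so waves propagate without reflection. The inner reflection matrix is then $S_{\rm in}=Ue^{2i\hat\phi}U^{\rm T}$. Here $U$ is the unitary matrix for propagation, which includes all hyperfine mixing, and $\hat\phi$ contains the singlet and triplet phases at the walls. A resonance occurs at a field where

$$\det(1-S_{\rm in}S_{\rm out})=0. \tag{4}$$

This has three consequences.

1. Changes to the walls affect the resonances only through $(\eta_{\rm s},\eta_{\rm t})$. The hyperfine energies are too small to matter at the walls.
2. Adding $\pi\eta$ to both wall phases multiplies $S_{\rm in}$ by $e^{2\pi i\eta}$. Adding $\pi\eta$ to every $\theta_c$ multiplies $S_{\rm out}$ by the same factor. The two changes give identical resonance positions, whatever the strength of the channel coupling.
3. Suppose the outer phases change by slightly unequal amounts $\pi\eta_c$. Let $A$ be the normalized eigenvector of $S_{\rm in}S_{\rm out}$ with eigenvalue 1 for the uniform change $\eta$. To first order, its eigenphase moves by $2\pi\sum_c|A_c|^2(\eta_c-\eta)$. The resonance then moves by $\delta B$, where

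$$|\delta B|=\left|\frac{dB_{\rm res}}{d\eta}\sum_c|A_c|^2(\eta_c-\eta)\right|\le\left|\frac{dB_{\rm res}}{d\eta}\right|\max_c|\eta_c-\eta|. \tag{5}$$

The last bound requires no knowledge of the wave function.

For the resonances of Sec. II, the Breit-Rabi formula places all channels with $f_{\rm Cs}=3$ at $\epsilon_c/h<2.5$ GHz. Those with $f_{\rm Cs}=4$ lie between 9.0 and 12.3 GHz. We therefore need a small perturbation whose phase is the same throughout these two windows.

### B. Potential curves

We add the same function $w(R)$ to both F2013 curves. Let $R_{\rm c}=32\,a_0$, $u_{\rm c}=u(R_{\rm c})$, $u'_{\rm c}=u'(R_{\rm c})$ and $z=u(R)/u_{\rm c}$. The T2026 potentials are

$$V_S(R)=V_S^{\rm F2013}(R)+w(R),$$

$$w(R)=\begin{cases}-w_0, & R\le R_{\rm c},\\[4pt] -w_0\,g(z)\,u'(R)/u'_{\rm c}, & R>R_{\rm c},\end{cases}\qquad g(z)=\frac{5+9z-8z^2}{6}. \tag{6}$$

The only parameter fitted to experiment is $w_0>0$. Inside $R_{\rm c}$, both wells are lowered rigidly. Outside it, the tail is displaced outwards by $G_{\rm c}\,g(z)$, where $G_{\rm c}=w_0/|u'_{\rm c}|$. The values $g(1)=1$ and $g'(1)=-7/6$ join the two parts smoothly for an $R^{-6}$ tail. The remaining coefficient of $g$ is chosen to flatten the phase.

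We will need the constants

$$u_{\rm c}/hc=1.2050\ {\rm cm^{-1}}\ (36.12\ {\rm GHz}),\qquad |u'_{\rm c}|/hc=0.2365\ {\rm cm^{-1}}/a_0,$$

$$k_{\rm c}=\sqrt{2\mu u_{\rm c}}/\hbar=0.7766\,a_0^{-1},\qquad \rho=|u'_{\rm c}|/(k_{\rm c}u_{\rm c})=0.253.$$

**Effect on the spectra.** We first show that $-w_0\le w\le0$. Label the three terms of Eq. (1) by $j=0,1,2$, and take averages with weights equal to their fractions of $u$. The inequality $uu''/u'^2\ge7/6$ is equivalent to

$$24\langle j^2\rangle-12\langle j\rangle-28\langle j\rangle^2\ge0.$$

This holds for $R\ge R_{\rm c}$, because $\langle j^2\rangle\ge\langle j\rangle$ and $\langle j\rangle<0.15<3/7$ there. Integrating $d\ln|u'|/d\ln u\ge7/6$ gives $u'/u'_{\rm c}\le z^{7/6}$. Moreover,

$$\frac{d}{dz}\left[z^{7/6}g(z)\right]=\frac{z^{1/6}(1-z)(35+152z)}{36}\ge0\qquad(0\le z\le1).$$

Thus $0\le z^{7/6}g\le1$, which proves the claim.

Since $w$ is independent of spin, the full Hamiltonian $H$ satisfies $H-w_0\le H+w\le H$. The min-max principle gives, for the ordered levels of each symmetry,

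$$E_n^{\rm F2013}-w_0\le E_n^{\rm T2026}\le E_n^{\rm F2013}. \tag{7}$$

This is exact. It holds for every isotopolog and rotational state, and includes singlet-triplet mixing. It also holds for quasibound levels calculated in a box of any size. No interval between levels changes by more than $w_0$. If the upper levels are lowered by $w_0/2$, no residual of the spectroscopic fit changes by more than $w_0/2$.

**Effect on the phases.** To first order in $w$, the phase added at binding energy $\epsilon$ is

$$\pi\eta(\epsilon)=\frac{\sqrt{2\mu}}{\hbar}\int\frac{|w|\,dR}{2\sqrt{u-\epsilon}}=k_{\rm c}G_{\rm c}\,\Phi(x),\qquad x=\epsilon/u_{\rm c}. \tag{8}$$

For $R>R_{\rm c}$, the factor $u'$ in Eq. (6) turns this into an integral over $z$ that does not depend on the dispersion coefficients:

$$\Phi(x)=\int_x^1\frac{g(z)\,dz}{2\sqrt{z-x}}+J(x)=\frac{\sqrt{1-x}\,(48+29x-32x^2)}{45}+J(x). \tag{9}$$

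The term $J$ comes from $R<R_{\rm c}$. For a pure $R^{-6}$ potential it is

$$J(x)=\int_1^\infty\frac{z^{-7/6}\,dz}{2\sqrt{z-x}}=\frac34+\frac{3x}{20}+\frac{9x^2}{128}+\frac{15x^3}{352}+\cdots. \tag{10}$$

The true shape of the inner potential changes $J$ by an almost energy-independent amount, considered in Sec. III C.

Equation (8) remains valid at $\epsilon=0$, although the WKB approximation fails at $R\gtrsim100\,a_0$. In that region $z<10^{-3}$, so $g$ is constant to 0.2% and the perturbation is a rigid translation of the tail. A translation carries exact solutions into exact solutions and leaves the reflection phase unchanged. This is why we give $w$ an $R^{-7}$ tail.

There are two leading quantum corrections. The first comes from the second-order WKB phase [15],

$$-\frac{\hbar}{24\sqrt{2\mu}}\,\frac{\partial^2}{\partial\epsilon^2}\int\frac{|u'|\,du}{\sqrt{u-\epsilon}},$$

taken as a finite part. The displacement changes $|u'|$ at fixed $u$ by $u'^2G_{\rm c}\,dg/du$. For an $R^{-6}$ tail this gives

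$$\Phi_2(x)=-\frac{\rho^2}{24}\int_x^\infty\frac{q''(z)\,dz}{\sqrt{z-x}},\qquad q=z^{7/3}g'(z), \tag{11}$$

where $g$ is continued as $z^{-7/6}$ for $z>1$. Explicitly, $q''=4.667z^{1/3}-20.74z^{4/3}$ for $z<1$ and $q''=0.162z^{-11/6}$ for $z>1$, with an additional term $5.194\,\delta(z-1)$.

The second correction comes from the oscillation of the wave function at the join, where $w''$ jumps by $5.194\,w_0(u'_{\rm c}/u_{\rm c})^2$. Three integrations by parts give a phase of amplitude $(2\mu/\hbar^2)|\Delta w''|/16k^4$, where $k$ is the local wave number. The corresponding amplitude in $\Phi$ is

$$\Phi_{\rm osc}=0.325\,\rho^3/(1-x)^2. \tag{12}$$

Terms of second order in $w$ have relative order $w_0/u_{\rm c}$, which is below 1%.

**Table I.** The phase function and its quantum corrections at the ends of the two energy windows. $\Phi$ is monotonic within each window.

| $x$ | $\epsilon/h$ (GHz) | $\Phi$ | $\Phi_2$ | $\Phi_{\rm osc}$ |
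|---|---|---|---|---|
| 0 | 0 | 1.817 | 0.001 | ±0.005 |
| 0.07 | 2.5 | 1.830 | 0.002 | ±0.006 |
| 0.25 | 9.0 | 1.818 | 0.007 | ±0.009 |
| 0.34 | 12.3 | 1.789 | 0.009 | ±0.012 |

Table I shows that the total is $1.81\pm0.03$ in every channel. The correction therefore acts as a common phase to within 1.7%. The full phase change moves the resonances by up to about 22 G, so Eq. (5) limits the error from this variation to 0.4 G.

### C. Fitting to the resonances

Table II gives the phases that follow from the published scattering lengths through Eq. (2).

**Table II.** Scattering lengths of ³⁹KCs [6,7] and the corresponding phase changes from F2013.

| Potentials | $a_{\rm s}$ ($a_0$) | $a_{\rm t}$ ($a_0$) | $\eta_{\rm s}$ | $\eta_{\rm t}$ |
|---|---|---|---|---|
| F2013 | −18.37 | 82.24 | 0 | 0 |
| G2017 | −18.37 | 74.88 | 0 | 0.03161 |
| B2025 | −29.2(8) | 77.7(2) | 0.01702(117) | 0.01945(86) |

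The two walls of B2025 were adjusted independently, yet they supply almost the same phase. The difference is 0.0024, and the sum of the two standard errors is 0.0020.

G2017 and B2025 both fit the resonances of Ref. [6], so the line joining them follows the weakly constrained direction of the fit. We parametrize it as

$$\eta_{\rm s}=0.01702\,t,\qquad \eta_{\rm t}=0.03161-0.01216\,t,$$

with G2017 at $t=0$ and B2025 at $t=1$. The two phases are equal at

$$t=1.083,\qquad \eta=0.01844, \tag{13}$$

and we choose $w_0$ to produce this phase. By Sec. III A, the T2026 resonances then lie where they would for walls adjusted to $t=1.083$. This is a short linear extrapolation of two published coupled-channel calculations:

$$B^{\rm T2026}=B^{\rm B2025}+0.083\,(B^{\rm B2025}-B^{\rm G2017}). \tag{14}$$

**Table III.** Observed and calculated resonance positions in G. The G2017 and B2025 columns are from Refs. [3,6,7], and the T2026 column is from Eq. (14).

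| Threshold | $B_{\rm obs}$ | G2017 | B2025 | T2026 | $B_{\rm obs}-B^{\rm T2026}$ |
|---|---|---|---|---|---|
| a + a | 361.66 | 360.74 | 361.66 | 361.74 | −0.08 |
| a + a | 442.59 | 442.43 | 443.45 | 443.53 | −0.94 |
| b + a | 419.30 | 419.73 | 420.24 | 420.28 | −0.98 |
| b + a | 513.12 | 513.73 | 513.77 | 513.77 | −0.65 |
| c + a | 466.24 | 467.70 | 465.61 | 465.44 | 0.80 |
| c + a | 491.50 | 492.24 | 492.24 | 492.24 | −0.74 |
| c + a | 599.32 | 598.76 | 597.78 | 597.70 | 1.62 |
| b + b | 315.57 | 319.35 | 315.77 | 315.47 | 0.10 |
| b + c | 299.57 | 304.62 | 299.87 | 299.48 | 0.09 |
| d + a | 478.05 | 478.85 | 478.07 | 478.01 | 0.04 |
| d + b | 464.60 | 466.01 | 464.62 | 464.50 | 0.10 |
| rms deviation | | 2.06 | 0.71 | 0.75 | |

With one fitted parameter, T2026 describes the resonances about as well as B2025 does with two.

It remains to evaluate $w_0$. Using the full tail of Eq. (1) lowers $J(0)$ from 0.750 to 0.738, so the mean value of $\Phi$ becomes 1.80. Equations (8) and (13) then give

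$$\frac{w_0}{hc}=\frac{\pi\times0.01844\times0.2365}{0.7766\times1.80}\ {\rm cm^{-1}}=0.0098\ {\rm cm^{-1}}. \tag{15}$$

The region $R<12$ Å, where the true curves depart from Eq. (1), contributes 0.165 to $\Phi$ in this evaluation. A 30% error in that contribution would change $w_0$ by 3%. The true contribution is positive, and omitting it entirely raises $w_0$ by only 10%. Hence

$$w_0/hc<0.011\ {\rm cm^{-1}} \tag{16}$$

for any shape of the wells.

In numerical work, the last digit of Eq. (15) should be fixed by placing the a + a pole at 361.7 G. A 30% difference between the singlet and triplet inner contributions would then change $t$ by 0.02, and the resonance positions by less than 0.1 G. With Sec. III B, this gives an estimated error of at most 0.5 G in the T2026 column of Table III.

Equations (7) and (16) are the main gain over earlier potentials. Every level interval stays within 0.011 cm⁻¹ of its F2013 value. Every spectroscopic residual changes by less than 0.006 cm⁻¹, which is below the typical uncertainty in Ref. [4]. Levels confined inside $R_{\rm c}$ all move by $-w_0$, apart from tunneling corrections, so their intervals are unchanged.

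A change to a wall instead moves a high level by $-\eta_S/F'(\epsilon)$, which grows with the level spacing. For B2025, Eq. (3) gives 0.03 to 0.04 cm⁻¹ at a binding energy of only 5 cm⁻¹, and more for deeper levels. For G2017 the published maximum is 0.1 cm⁻¹ [6].

The size of our correction is close to the smallest possible. Equation (8) implies $\eta(\epsilon)\le F'(\epsilon)\max|w|$ for any perturbation. One that gives $\eta=0.01844$ at 12 GHz must therefore reach at least 0.006 cm⁻¹.

The correction is also physically reasonable. It raises both dissociation energies by about 0.01 cm⁻¹, comparable to the uncertainty in the triplet value of 267.21(1) cm⁻¹ [8]. Outside $R_{\rm c}$ it obeys $|w|/u\le(w_0/u_{\rm c})z^{1/6}g(z)$, which is at most about 1%, comparable to the uncertainty of $C_6$ [12]. The data do not determine its shape uniquely, and the $R^{-7}$ tail is an effective representation, not a new dispersion force.

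### D. Calculations on the refined potentials

Within the Born-Oppenheimer approximation, $\eta$ scales as $\sqrt\mu$. This gives $\eta=0.01862$ for ⁴⁰KCs and 0.01880 for ⁴¹KCs, whose values of $\bar a$ are 74.110 and 74.462 $a_0$.

The scaling can be tested on the change from F2013 to G2017. It predicts $\eta_{\rm t}=0.03192$ and 0.03222 for the two isotopologs, while the published scattering lengths give 0.03202 and 0.03218. Table IV gives the results of adding $\eta$ to the F2013 phases.

**Table IV.** Scattering lengths in $a_0$. The T2026 uncertainties are propagated from the B2025 phase errors in Table II.

| | $a_{\rm s}$ (F2013, G2017) | $a_{\rm t}$ (F2013) | $a_{\rm t}$ (G2017) | $a_{\rm s}$ (T2026) | $a_{\rm t}$ (T2026) |
|---|---|---|---|---|---|
| ³⁹KCs | −18.37 | 82.24 | 74.88 | −30.2(8) | 77.9(2) |
| ⁴⁰KCs | −51.44 | −41.28 | −71.67 | −70.1(13) | −57.6(8) |
| ⁴¹KCs | −72.79 | 205.25 | 179.06 | −97.3(18) | 189.0(7) |

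Gröbner *et al.* singled out two a + a resonances of ⁴⁰KCs, predicted at 286 and 531 G. The channel coupling in ⁴⁰KCs is weak, so each belongs mainly to one closed channel. A common phase then simply increases $F(\epsilon_c)$ at resonance by $\eta$. Table V gives the resulting positions.

**Table V.** Resonances of ⁴⁰KCs at the a + a threshold. The F2013 and G2017 fields are from Refs. [5,6]. The values of $\epsilon_c$ follow from the Breit-Rabi formula, and $F$ from Eq. (3) with $E_\beta/h=2.4434$ MHz.

| Closed channel $(f,m_f)_{\rm K}(f,m_f)_{\rm Cs}$ | Potentials | $B_{\rm res}$ (G) | $\epsilon_c/h$ (MHz) | $F$ |
|---|---|---|---|---|
| (7/2, −7/2)(3, 2) | F2013 | 264.34 | 2061.1 | 1.8139 |
| | G2017 | 285.96 | 2125.8 | 1.8337 |
| | T2026 | **285(1)** | 2122.0 | 1.8325 |
| (9/2, −7/2)(3, 2) | F2013 | 470.25 | 225.3 | 0.8164 |
| | G2017 | 531.22 | 247.3 | 0.8451 |
| | T2026 | **509(2)** | 239.4 | 0.8351 |

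The G2017 rows provide an independent check. The singlet fractions of the two closed channels, $p=\tfrac14-\langle s_z\rangle_{\rm K}\langle s_z\rangle_{\rm Cs}$, are 0.38 and 0.11. Changing only the triplet phase should raise $F$ by $0.0320(1-p)$, which is 0.0198 and 0.0285. The coupled-channel positions give 0.0198 and 0.0287.

The widths change more significantly. In quantum-defect theory [16], the width is proportional to the square of the short-range coupling and to $[1+(1-r)^2]/r$, where $r=a_{\rm bg}/\bar a$. A common phase leaves the coupling unchanged. It moves $a_{\rm bg}$ from −40.3 to −56.4 $a_0$, which multiplies the widths by 0.87. The level spacings, spin amplitudes and magnetic moments vary only slightly over the field ranges involved.

The widths therefore return to approximately their F2013 values [5], about **−0.1 G** and **−0.01 G**. G2017 predicts −0.86 G and −0.054 G, because it assigns the whole correction to the triplet.

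This conclusion does not depend on the phases being exactly equal. At one standard error, B2025 allows $\eta_{\rm t}-\eta_{\rm s}$ to reach 14% of its G2017 value. For weak coupling, the coupling amplitude is linear in this difference. The F2013 width is published to one figure, so we take its magnitude to be at most 0.15 G. After rescaling both published widths to the new $a_{\rm bg}$, the wider resonance has

$$|\Delta|\lesssim\left(0.86\sqrt{0.13}+0.14\sqrt{0.91}\right)^2\ {\rm G}\approx0.2\ {\rm G}.$$

## IV. Conclusion

The 20 G disagreement between the spectroscopic KCs potentials and the observed Feshbach resonances can be removed without changing the repulsive walls. A common correction of depth 0.01 cm⁻¹ reproduces eleven resonances about as well as the B2025 potentials. It provably changes the spectroscopic residuals by less than their typical uncertainty, and its effect on level intervals is about ten times smaller than that of G2017.

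The correction does not remove the residuals already present in B2025. These include 1.6 G for the resonance at 599 G, and we offer no explanation for the three deviations of about 3 G reported by Bocheński *et al.* [3]. A direct coupled-channel calculation with Eq. (6) would fix the last digit of $w_0$ and replace our 0.5 G error estimate.

For ⁴⁰K-Cs, the refined potentials place the two most useful resonances near 285 and 509 G. Both are several times narrower than previously predicted, so tuning this Fermi-Bose mixture will require correspondingly better field control.
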